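\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,hyperref}

\newcommand{\proofparagraph}[1]{\medskip\par\noindent{\itshape #1.} }
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

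\begin{document}
\title[Optimal Expansions for Regular Sequences]{Summatory Functions of Regular Sequences: Optimal Error Terms and Fluctuations Below the Joint Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The summatory function of a $q$-regular sequence is known to consist of an error term and of continuous periodic fluctuations for the eigenvalues above the joint spectral radius of a linear representation. Here all eigenvalues are treated. A necessary and sufficient condition is given for the fluctuations of an eigenvalue to be continuous. The smallest exponent of the error term in any expansion with continuous fluctuations is determined, as are the H\"older exponents and all constant fluctuations. The criterion and the optimal error exponent are also obtained in $p$th mean and for almost all integers, where $p$-radii and Lyapunov exponents replace the joint spectral radius. The residue formula for the Fourier coefficients extends to all fluctuations which exist in the mean.

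For Pascal's rhombus, this yields the true order of the error term and a discontinuous second-order fluctuation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the summatory function $X(N)=\sum_{0\le n<N}x(n)$ of a $q$-regular sequence $x$. By results of Dumas~\cite{Dumas13,Dumas14} and of Heuberger, Krenn and Prodinger~\cite{HKP},
\begin{equation}\label{eq:known}
X(N)=\sum_{\abs\lambda>R}N^{\log_q\lambda}\sum_{k}(\log_qN)^k\,\Phi_{\lambda k}(\log_qN)+O\bigl(N^{\log_qR}(\log N)^{c}\bigr)
\end{equation}
with continuous $1$-periodic functions $\Phi_{\lambda k}$. Here $\lambda$ runs over eigenvalues of the sum of the matrices of a linear representation, and $R$ is a bound for their joint spectral radius. Formula~\eqref{eq:known} leaves open what the eigenvalues with $\abs\lambda\le R$ contribute, whether the error term can be reduced, and whether a given fluctuation is present at all. We answer these questions for every regular sequence.

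Section~\ref{sec:regular} introduces the objects and Section~\ref{sec:main} contains the main result. An informal explanation follows in Section~\ref{sec:heuristic} and a discussion of the literature in Section~\ref{sec:previous}. Sections~\ref{sec:digital} and~\ref{sec:pascal} give applications. The detailed statements and their proofs form the appendix.

\subsection{\texorpdfstring{$q$}{q}-Regular Sequences and Their Components}\label{sec:regular}

Fix an integer $q\ge2$. A complex sequence $x$ is \emph{$q$-regular}~\cite{AS} if $x(n)=wv(n)$ for a row vector $w$ and a sequence $v$ of vectors in $\C^d$ with
\[
v(qn+r)=A_rv(n)\qquad(0\le r<q,\ n\ge0)
\]
for some matrices $A_0,\dots,A_{q-1}$. Let $\Pi_\lambda$ be the spectral projection of $C\coloneqq A_0+\dots+A_{q-1}$ for the eigenvalue $\lambda$. The \emph{components} of $x$ and $X$ are
\[
x_\lambda(n)\coloneqq w\Pi_\lambda v(n),\qquad X_\lambda(N)\coloneqq\sum_{0\le n<N}x_\lambda(n).
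\]
From now on, sequences are considered on the positive integers, so $x(0)$ only enters as $X(1)$. Let $\Lambda$ be the set of all $\lambda$ with $X_\lambda\ne0$, and write $(Sy)(n)\coloneqq y(qn)$. Then $X=\sum_{\lambda\in\Lambda}X_\lambda$ is the decomposition of $X$ into generalised eigenvectors of $S$. In particular, it does not depend on the representation. Let $m_\lambda$ be the least $m$ with $(S-\lambda)^mX_\lambda=0$.

For $\lambda\in\Lambda\setminus\{0\}$, linear algebra gives the identity
\begin{equation}\label{eq:identity}
X_\lambda(N)=N^{\log_q\lambda}\sum_{0\le k<m_\lambda}(\log_qN)^k\,\Phi_{\lambda k}(\log_qN)\qquad(N\ge1)
\end{equation}
with unique $1$-periodic functions $\Phi_{\lambda k}$ on the countable set $U\coloneqq\{\log_qN+j: N\ge1,\ j\in\Z\}$; see Appendix~\ref{app:definitions}. Logarithms are principal values. We call the $\Phi_{\lambda k}$ the \emph{fluctuations} of $\lambda$. The identity has analytic content only if they have some continuity, and we measure this as follows.

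Choose $t$ uniformly at random in $J\coloneqq[1,q)$ and set $N_\ell\coloneqq\floor{q^\ell t}$. Thus $N_\ell$ is a uniformly distributed integer with $\ell+1$ digits, and $N_{\ell+1}$ arises from it by appending a random digit. For $0\le p\le\infty$, write $L^p=L^p(J)$, where convergence in $L^0$ means convergence in measure. The \emph{growth rate} of a sequence $y$ is
\[
\rho_p(y)\coloneqq\inf\{\theta>0:\theta^{-\ell}y(N_\ell)\to0\text{ in }L^p\}.
\]
So $\rho_\infty(y)$ is the infimum of all $\theta$ with $y(n)=O(n^{\log_q\theta})$, and $\rho_0(y)$ is the same infimum when a set of integers of density zero may be ignored. For regular $y$, the numbers $\rho_\infty(y)$, $\rho_p(y)$ and $\log\rho_0(y)$ are the joint spectral radius, the $p$-radius and the Lyapunov exponent of a representation of $y$ which is minimal on the positive integers (Lemma~\ref{lem:growth}).

A $1$-periodic function $\Phi$ on $U$ is called \emph{$\infty$-continuous} if it extends continuously to $\R$. For $p<\infty$, it is called \emph{$p$-continuous} if $\Phi(\log_qN_\ell)$ converges in $L^p$; that is, up to a small error in $L^p$, the value $\Phi(\log_qN)$ is determined by the leading digits of $N$. The limit is written as $\wt\Phi(\log_qt)$ with a $1$-periodic function $\wt\Phi$ on $\R$. For $p=\infty$, we let $\wt\Phi$ be the continuous extension.

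\subsection{Main Result}\label{sec:main}

We call $\lambda\in\Lambda$ \emph{$p$-tame} if $\rho_p(x_\lambda)<\abs\lambda$, and \emph{$p$-wild} otherwise. Set
\[
\tau_p\coloneqq\max\{\rho_p(x_\lambda):\lambda\text{ is $p$-wild}\},
\]
where $\max\emptyset=0$. A \emph{$p$-expansion} of $X$ is a formula $X=T+E$ in which $T(N)$ is a finite sum of terms $N^\kappa(\log_qN)^k\Psi(\log_qN)$ with $\kappa\in\C$, integers $k\ge0$ and $p$-continuous $\Psi$. We call $E$ its error term. Finally, let $\calX(s)=\sum_{n\ge1}x(n)n^{-s}$ and $\chi_j=2\pi\ii j/\log q$.

\begin{theorem}\label{thm:main}
Let $x$ be $q$-regular and $0\le p\le\infty$.
\begin{enumerate}
\item The fluctuations of $\lambda\in\Lambda\setminus\{0\}$ are all $p$-continuous if and only if $\lambda$ is $p$-tame.
\item The error term of the $p$-expansion
\begin{equation}\label{eq:main}
X(N)=\sum_{\lambda\text{ $p$-tame}}N^{\log_q\lambda}\sum_{0\le k<m_\lambda}(\log_qN)^k\,\Phi_{\lambda k}(\log_qN)+E_p(N)
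\end{equation}
satisfies $\rho_p(E_p)=\tau_p$, and no $p$-expansion has an error term of smaller growth rate. If $\tau_\infty>0$, then
\[
E_\infty(N)=O\bigl(N^{\log_q\tau_\infty}(\log N)^{2d-1}\bigr),
\]
and no $\infty$-expansion has the error term $o(N^{\log_q\tau_\infty})$. If $\tau_\infty=0$, then $E_\infty(N)=0$ for large $N$.
\item Let $\lambda$ be $\infty$-tame. The supremum of the H\"older exponents in $(0,1]$ common to all its fluctuations equals
\[
\min\bigl\{1,\log_q\bigl(\abs\lambda/\rho_\infty(x_\lambda)\bigr)\bigr\}.
\]
If $k=m_\lambda-1$ and $(S-\lambda)^kX_\lambda$ is a monomial $cN^a$ with an integer $a\ge0$, then $\wt\Phi_{\lambda k}$ is a non-zero constant. In all other cases with $0\le k<m_\lambda$, it is not infinitely differentiable. In particular, none of these fluctuations vanishes.
\item If $\lambda\in\Lambda$ and $\abs\lambda>\rho_1(x)$, then $\lambda$ is $1$-tame, and the $j$th Fourier coefficient of $\wt\Phi_{\lambda k}$ is
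\begin{equation}\label{eq:residue}
\varphi_{\lambda kj}=\frac{(\log q)^k}{k!}\Res_{s=\log_q\lambda+\chi_j}\frac{(x(0)+\calX(s))(s-\log_q\lambda-\chi_j)^k}{s}.
\end{equation}
For every $1$-tame $\lambda$, this formula holds with $x$ replaced by $x_\lambda$.
\end{enumerate}
\end{theorem}

The proof is completed in Appendix~\ref{app:main}. We always have $\rho_p(x_\lambda)\le\rho_\infty(x)\le R$. Hence every $\lambda\in\Lambda$ with $\abs\lambda>R$ is tame for all $p$, and $\tau_p\le R$. Theorem~\ref{thm:error} gives a finer power of the logarithm, which recovers the one in~\cite{HKP}.

Two finer questions are not settled here. We do not determine the best power of the logarithm in $E_\infty$. Our condition for absolute convergence of the Fourier series (Theorem~\ref{thm:fourier}) has the best possible constant, but we do not know whether it is necessary for every sequence.

\begin{example}
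Let $s_2$ be the binary sum of digits and $x(n)=\beta^{s_2(n)}$ with $\beta\ne-1$. Then $A_0=1$, $A_1=\beta$ and $X(N)=N^{\log_2(1+\beta)}\Phi(\log_2N)$. The growth rates are
\[
\rho_0(x)=\abs\beta^{1/2},\qquad\rho_p(x)=\Bigl(\frac{1+\abs\beta^p}2\Bigr)^{1/p},\qquad\rho_\infty(x)=\max\{1,\abs\beta\}.
\]
For $\beta\in\{-4,-3,-2\}$, formula~\eqref{eq:known} consists of its error term alone. Theorem~\ref{thm:main} separates the three cases. For $\beta=-4$, the function $\Phi$ is $2$-continuous but not $3$-continuous, and \eqref{eq:residue} gives its Fourier coefficients. For $\beta=-3$, it is $p$-continuous exactly for $p<1$. For $\beta=-2$, it is not even $0$-continuous.
\end{example}

\subsection{Heuristic Approach: Appending Digits}\label{sec:heuristic}

This section is motivation only and is not used in the proofs. Suppose that $X_\lambda(qN)=\lambda X_\lambda(N)$. Passing from $\ell$ to $\ell+1$ changes $\lambda^{-\ell}X_\lambda(N_\ell)$ by $\lambda^{-\ell-1}$ times a sum of fewer than $q$ values of $x_\lambda$. The fluctuation is therefore a series with one term per digit, and the $\ell$th term has size about $(\rho_p(x_\lambda)/\abs\lambda)^\ell$ in $L^p$. This suggests the criterion. It does not explain the boundary case $\rho_p(x_\lambda)=\abs\lambda$, the effect of Jordan blocks, or why no other choice of fluctuations does better.

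\subsection{Relation to Previous Work}\label{sec:previous}

The expansion~\eqref{eq:known} is due to Dumas~\cite{Dumas13,Dumas14}. Heuberger, Krenn and Prodinger~\cite{HKP} proved H\"older continuity with exponents below $\log_q(\abs\lambda/R)$, a sufficient condition for a constant fluctuation, and \eqref{eq:residue} for $\abs\lambda>\max\{R,1/q\}$. They also split the sum along generalised eigenvectors of $C$, as we do. Heuberger and Krenn~\cite{HK} removed the restriction $\abs\lambda>1/q$; they detect non-vanishing fluctuations numerically. Heuberger, Krenn and Lechner~\cite{HKL} obtain eigenvalues above the joint spectral radius by repeated summation. Sufficient conditions in terms of eigenspaces for expansions of a regular sequence itself are announced in the abstract~\cite{Talk}.

The closest converse statement known to us is by Coons, Evans, Gohlke and Ma\~nibo~\cite{CEGM}. It concerns the dominant eigenvalues of non-negative sequences: the associated ghost measures are continuous if and only if the joint spectral radius on a suitable subspace is smaller than the spectral radius. Coons~\cite{Coons17} identified the growth exponent of a regular sequence with a joint spectral radius. For a family of divide-and-conquer recurrences, Hwang, Janson and Tsai~\cite{HJT} give identities with continuous fluctuations under necessary and sufficient conditions. Tenenbaum~\cite{Tenenbaum} proved non-differentiability of the fluctuations of certain digital sums.

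The idea of testing continuity or integrability by a spectral radius on the space generated by differences comes from the theory of refinement equations and self-similar curves; see Daubechies and Lagarias~\cite{DL}, Colella and Heil~\cite{CH}, Jia~\cite{Jia} and Protasov~\cite{Protasov06,Protasov08}. Dumas already pointed out the link with such equations. The case $p=0$ of Lemma~\ref{lem:growth} is a variant, for convergence in measure, of a lemma of Bougerol and Picard~\cite{BP} on almost sure convergence. Meromorphic continuation of $\calX$ beyond $\Re s=\log_qR$ is known~\cite{AMP,Coons10}; what is added here is the meaning of the residues in that region.

\section{Digital Sums and Divide-and-Conquer Recurrences}\label{sec:digital}

\subsection{An Exact Formula}
Let $x(n)=n\,s_2(n)$. As $x(n)\ne O(n)$, every representation requires $R>2$ in~\eqref{eq:known}. Let $X_4$ and $X_2$ be the summatory functions of
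\[
x_4(n)=\bigl(n+\tfrac12\bigr)s_2(n)+\tfrac14,\qquad x_2(n)=-\tfrac12s_2(n)-\tfrac14.
\]
Splitting the sums by parity gives $X_4(2N)=4X_4(N)+N^2$ and $X_2(2N)=2X_2(N)-N/2$, so these are the components of $X$. Both are $\infty$-tame, since $\rho_\infty(x_4)=2$ and $\rho_\infty(x_2)=1$. Therefore
\[
\sum_{0\le n<N}n\,s_2(n)=N^2\bigl(\tfrac14\log_2N+\Phi_{40}(\log_2N)\bigr)+N\bigl(-\tfrac14\log_2N+\Phi_{20}(\log_2N)\bigr)
\]
with continuous fluctuations and no error term. The second summand lies inside the error term of~\eqref{eq:known}.

\subsection{An Exact H\"older Exponent}
Let $\alpha\neq\beta$ be positive with $\alpha+\beta\ne1$. Define $X(1)=1$ and $X(n)=\alpha X(\floor{n/2})+\beta X(\lceil n/2\rceil)$ for $n\ge2$. Then $SX=(\alpha+\beta)X$, and the differences satisfy $x(1)\ne0$, $x(2n)=\beta x(n)$ and $x(2n+1)=\alpha x(n)$ for $n\ge1$. By Theorem~\ref{thm:smooth}, the fluctuation is H\"older continuous with exponent $\log_2((\alpha+\beta)/\max\{\alpha,\beta\})$ and with no larger one. For the examples with $\alpha=1$ or $\beta=1$ in the introduction of~\cite{HJT}, this optimality is stated there as a conjecture.

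\subsection{Absolute Convergence Can Fail}\label{sec:takagi}
Let $1<\lambda<2$ and $\kappa=\log_2\lambda$, and let $\psi(t)$ be the distance from $t$ to the nearest integer. Consider the function $X(t)=\sum_{j\in\Z}\lambda^j\psi(t/2^j)$ of Takagi type. It satisfies $X(2t)=\lambda X(t)$. The differences $x(n)=X(n+1)-X(n)$ obey $x(2n+r)=\frac\lambda2\bigl((-1)^r+x(n)\bigr)$. They are bounded and $x(2n)-x(2n+1)=\lambda$, so $\rho_p(x)=1$ for all $p$.

Put $s=\kappa+\chi_j$. Unfolding the sum and inserting $\psi(t)=\frac2{\pi^2}\sum_{k\text{ odd}}(1-\cos2\pi kt)/k^2$, where $k\ge1$, gives
\[
\varphi_{\lambda0j}=\frac1{\log2}\int_0^\infty\psi(t)t^{-s-1}\dd t=-\frac{2(2\pi)^s}{\pi^2\log2}\,\Gamma(-s)\cos\frac{\pi s}2\sum_{k\text{ odd}}k^{s-2}.
\]
By its Euler product, the last sum is bounded away from $0$ and $\infty$. Stirling's formula then yields $\abs{\varphi_{\lambda0j}}\asymp\abs j^{-\kappa-1/2}$. Thus the Fourier series of this continuous fluctuation converges absolutely if and only if $\rho_2(x)<\lambda/\sqrt2$.

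\section{Pascal's Rhombus}\label{sec:pascal}

Let $a(n)$ be the number of odd entries in row $n$ of Pascal's rhombus. Let $b(n)$ and $c(n)$ be the corresponding numbers for its two auxiliary subarrays; the three sequences are called $x$, $y$, $z$ in~\cite[Section~3]{HKP}. It is shown there that $v(n)=(a(n),a(n+1),b(n+1),c(n),c(n+1))^\top$ satisfies $v(2n+r)=A_rv(n)$ with $v(0)=(0,1,1,0,2)^\top$ and
\[
A_0=\begin{pmatrix}1&0&0&1&0\\0&0&1&0&0\\0&1&0&1&0\\2&0&0&0&0\\0&0&2&0&0\end{pmatrix},\qquad
A_1=\begin{pmatrix}0&0&1&0&0\\0&1&0&0&1\\1&0&0&0&1\\0&0&2&0&0\\0&2&0&0&0\end{pmatrix}.
\]
Set $\lambda_\pm=(3\pm\sqrt{17})/2$ and $\gamma=\log_2\lambda_+=1.8325\ldots$. In~\cite{HKP}, the summatory functions are determined up to $O(N\log N)$.

\begin{corollary}
We have
\[
\sum_{1\le n\le N}a(n)=N^\gamma\Phi_a(\log_2N)+O(N),
\]
and no $\infty$-expansion has the error term $o(N)$. The fluctuation $\Phi_a$ is H\"older continuous with exponent $\gamma-1$ and with no larger one. Furthermore,
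\[
\sum_{1\le n\le N}b(n)=N^\gamma\Phi_b(\log_2N)+N^{\log_2(-2)}\Psi(\log_2N)+E(N)
\]
with continuous $\Phi_b$ and $\rho_1(E)\le2^{\gamma-1}<2$. The function $\Psi$ is $p$-continuous for all $p<\infty$ but not for $p=\infty$, and $\wt\Psi\ne0$.
\end{corollary}

\begin{proof}
\proofparagraph{Components}
The vectors $f=(1,1,0,0,0)$ and $g=(0,0,2,1,1)$ satisfy $fC=f+g$ and $gC=4f+2g$. They span the left eigenvectors for $\lambda_\pm$, and the one for $\lambda_+$ is positive. The other left eigenvectors, indexed by their eigenvalues, are
\[
w_2=(-2,2,0,-1,1),\quad w_{-1}=(-1,1,0,1,-1),\quad w_{-2}=(0,0,2,-1,-1).
\]
The two sums belong to $w=f/2+(w_2+w_{-1})/6$ and $w=(g+w_{-2})/4$, respectively.

\proofparagraph{Growth Rates}
Both matrices have row sum norm $2$, so $v(n)=O(n)$. The product $A_1A_0A_1A_0$ has norm $14<16$, so $\rho_p<2$ for all components and all $p<\infty$. The entries of $v$ are non-negative and $\sum_{2^\ell\le n<2^{\ell+1}}v(n)=C^\ell v(1)$, so $\rho_1\le\lambda_+/2$.

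The eigenvalues of $A_0$ are $2,1,-1,-1,0$, and $2^{-j}v(2^j)\to\frac49(3,1,2,3,2)^\top$. This limit is not annihilated by $w_2$, by $w_{-2}$ or by a positive vector. Hence the components for $\lambda_+$ and $\pm2$ have $\rho_\infty=2$. So $\lambda_+$ is $\infty$-tame, while $\pm2$ are $p$-tame exactly for $p<\infty$.

\proofparagraph{Error Terms}
For the first sum, telescoping gives $X_2(N)=(2a(N)+c(N))/6=O(N)$. Theorem~\ref{thm:error} shows that $X_{-1}$ and $X_{\lambda_-}$ are $O(N)$. In the second sum $E=X_{\lambda_-}$, and the same theorem bounds $\rho_1(E)$. All other claims except $\wt\Psi\ne0$ now follow from Theorems~\ref{thm:main} and~\ref{thm:smooth}.

\proofparagraph{Non-Vanishing}
Let $W(N)=\sum_{0\le n<N}w_{-2}v(n)$ and $T_\ell=\sum_{2^\ell\le N<2^{\ell+1}}W(N)$. Then $T_0=0$. As $w_{-2}A_0=\frac13w_2+\frac43w_{-1}-w_{-2}$, we have
\[
T_{\ell+1}=-4T_\ell+w_{-2}A_0C^\ell v(1)=-4T_\ell+\tfrac43\,2^\ell+\tfrac83(-1)^\ell.
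\]
Thus $\E\bigl((-2)^{-\ell}W(N_\ell)\bigr)=(-4)^{-\ell}T_\ell\to-10/9$, so the limit in $L^1$ is not zero.
\end{proof}

\appendix

\section{Results}\label{app:results}

Throughout, $x$ is $q$-regular and $0\le p\le\infty$.

\subsection{Existence of Fluctuations}
If the fluctuations of $\lambda$ are $p$-continuous, we set
\[
\wt X_\lambda(T)\coloneqq T^{\log_q\lambda}\sum_{0\le k<m_\lambda}(\log_qT)^k\,\wt\Phi_{\lambda k}(\log_qT)\qquad\text{for real }T\ge1.
\]

\begin{theorem}\label{thm:criterion}
The fluctuations of $\lambda\in\Lambda\setminus\{0\}$ are all $p$-continuous if and only if $\lambda$ is $p$-tame. In that case the following holds.
\begin{enumerate}
\item The functions $\Phi_{\lambda k}(\log_qN_\ell)$ also converge almost everywhere.
\item We have $X_\lambda(N_\ell)-\wt X_\lambda(q^\ell t)=o(\theta^\ell)$ in $L^p$ for all $\theta>\rho_p(x_\lambda)$.
\item If $p\ge1$, $0<\alpha\le1$ and $\alpha<\log_q(\abs\lambda/\rho_p(x_\lambda))$, then
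\begin{equation}\label{eq:modulus}
\norm{\wt\Phi_{\lambda k}(\cdot+h)-\wt\Phi_{\lambda k}}_{L^p(0,1)}=O(\abs h^\alpha)\qquad(0\le k<m_\lambda).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Error Terms}
The bracket $[\,\cdot\,]$ equals $1$ if its argument is true and $0$ otherwise.

\begin{theorem}\label{thm:error}\leavevmode
\begin{enumerate}
\item For $\lambda\in\Lambda$, we have $\rho_p(X_\lambda)\le\max\{\abs\lambda,\rho_p(x_\lambda)\}$. If $x_\lambda(n)=O(n^{\log_q\theta}(\log n)^b)$ with $\theta>0$, $\theta\ge\abs\lambda$ and $b\ge0$, then
\[
X_\lambda(N)=O\bigl(N^{\log_q\theta}(\log N)^{b+m_\lambda[\abs\lambda=\theta]}\bigr).
\]
\item The error term $E$ of every $p$-expansion satisfies $\rho_p(E)\ge\tau_p$. If $p=\infty$ and $\tau_\infty>0$, then $E(N)\neq o(N^{\log_q\tau_\infty})$.
\end{enumerate}
\end{theorem}

The next corollary is \eqref{eq:known} for real arguments, with $\rho_p(x)$ in place of $R$. The one after it says when there is a genuine main term.

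\begin{corollary}\label{cor:real}
For every $\theta>\rho_p(x)$, we have
\[
\sum_{0\le n\le q^\ell t}x(n)=\sum_{\lambda\in\Lambda,\ \abs\lambda>\rho_p(x)}\wt X_\lambda(q^\ell t)+o(\theta^\ell)\qquad\text{in }L^p.
\]
\end{corollary}

\begin{corollary}\label{cor:genuine}
There is an $\infty$-expansion of $X$ with $\rho_\infty(E)<\rho_\infty(X)$ if and only if $\rho_\infty(x)<\rho_\infty(X)$.
\end{corollary}

\subsection{Smoothness}

\begin{theorem}\label{thm:smooth}
Let $\lambda$ be $\infty$-tame.
\begin{enumerate}
\item For $1\le p\le\infty$, the supremum of all $\alpha\in(0,1]$ satisfying \eqref{eq:modulus} equals $\min\{1,\log_q(\abs\lambda/\rho_p(x_\lambda))\}$.
\item If $m_\lambda=1$ and $0<\alpha\le1$, then $\wt\Phi_{\lambda0}$ is H\"older continuous with exponent $\alpha$ if and only if $x_\lambda(n)=O(n^{\log_q\abs\lambda-\alpha})$.
\item For $0\le k<m_\lambda$, the function $\wt\Phi_{\lambda k}$ is infinitely differentiable if and only if $k=m_\lambda-1$ and $(S-\lambda)^kX_\lambda=cN^a$ for some $c\ne0$ and some integer $a\ge0$. It is then a non-zero constant.
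\end{enumerate}
\end{theorem}

\subsection{Fourier Coefficients}

\begin{theorem}\label{thm:fourier}
The function $(x(0)+\calX(s))/s$ continues meromorphically to $\Re s>\log_q\rho_1(x)$. All its poles there have the form $\log_q\lambda+\chi_j$ with $\lambda\in\Lambda$, and \eqref{eq:residue} holds for $\abs\lambda>\rho_1(x)$.

The Fourier series of $\wt\Phi_{\lambda k}$ converges to it almost everywhere if $\lambda$ is $1$-tame, and uniformly if $\lambda$ is $\infty$-tame. It converges absolutely if $\rho_2(x_\lambda)<\abs\lambda/\sqrt q$.
\end{theorem}

Section~\ref{sec:takagi} shows that for $q=2$ the last condition cannot be relaxed, not even to a non-strict inequality.

\section{Remarks on the Definitions}\label{app:definitions}

We write $(S_ry)(n)=y(qn+r)$, so that $S=S_0$, and $(\Delta y)(n)=y(n+1)-y(n)$. For a regular sequence $y$, let $\calV(y)$ be the finite-dimensional space spanned by the sequences $n\mapsto y(q^jn+b)$ with $0\le b<q^j$. It is invariant under all $S_r$. We fix a basis $y_1,\dots,y_D$ consisting of such sequences and set $y^*(n)\coloneqq\max_i\abs{y_i(n)}$, with $y^*=0$ if $y=0$. Every finite-dimensional space carries a fixed norm.

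\subsection{Components}
The vector $V(N)=\sum_{0\le n<N}v(n)$ satisfies
\[
V(qN+r)=CV(N)+(A_0+\dots+A_{r-1})v(N).
\]
Hence $X$ and all $X_\lambda$ are regular, and $P(S)X=wP(C)V$ for every polynomial $P$. As $\Pi_\lambda$ is a polynomial in $C$, the sequence $X_\lambda$ is the component of $X$ in the generalised eigenspace of $S$ for $\lambda$. Since $S_r(w'v)=w'A_rv$ for every row vector $w'$, we also have $x_\lambda\in\calV(x)$ and $\dim\calV(x_\lambda)\le d$.

\subsection{Growth Rates}

\begin{lemma}\label{lem:closure}
Let $\theta>0$. The sequences $y$ with $y(N_\ell)=o(\theta^\ell)$ in $L^p$ form a vector space, which is closed under the substitutions $n\mapsto q^jn+b$ for integers $j,b\ge0$.
\end{lemma}
\begin{proof}
The substitution is injective. For large $\ell$, it maps the integers with $\ell+1$ digits to integers with $\ell+j+1$ or $\ell+j+2$ digits, and these sets have comparable sizes.
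\end{proof}

In particular, $\Delta$ and polynomials in $S$ do not increase $\rho_p$. For regular $y$, we get $\rho_p(y^*)=\rho_p(y)$ and $\rho_p(z)\le\rho_p(y)$ for all $z\in\calV(y)$. Consequently $\rho_p(x)=\max_\lambda\rho_p(x_\lambda)$.

Let $\varepsilon_1,\varepsilon_2,\dots$ be the digits of $t$ after the point. They are independent and uniformly distributed. For regular $y\neq0$, let $M_\ell$ be the operator $S_{\varepsilon_1}\cdots S_{\varepsilon_\ell}$ on $\calV(y)$. Then
\begin{equation}\label{eq:product}
(M_\ell z)(n)=z\bigl(q^\ell n+(\varepsilon_1\ldots\varepsilon_\ell)_q\bigr),\qquad y(N_\ell)=(M_\ell y)(N_0).
\end{equation}
Let $a_\ell(p)$ be the $L^p$-norm of $\norm{M_\ell}$ for $p>0$, and let $a_\ell(0)=\exp\E\log\norm{M_\ell}$.

\begin{lemma}\label{lem:growth}
Let $y\ne0$ be regular. Then $\rho_p(y)=\lim_{\ell\to\infty}a_\ell(p)^{1/\ell}$ and $\rho_0(y)=\inf_{p>0}\rho_p(y)$. For $\theta>0$, we have $y(N_\ell)=o(\theta^\ell)$ in $L^p$ if and only if $\rho_p(y)<\theta$.
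\end{lemma}

\begin{proof}
By independence, $a_\ell(p)$ is submultiplicative in $\ell$. So $\hat\rho_p\coloneqq\lim_\ell a_\ell(p)^{1/\ell}$ exists and equals $\inf_\ell a_\ell(p)^{1/\ell}$. From $a_\ell(0)=\inf_{p>0}a_\ell(p)$ we get $\hat\rho_0=\inf_{p>0}\hat\rho_p$. It remains to show that $y(N_\ell)=o(\theta^\ell)$ in $L^p$ if and only if $\hat\rho_p<\theta$. The ``if'' part follows from \eqref{eq:product} for $p>0$. For $p=0$, use some $p'>0$ with $\hat\rho_{p'}<\theta$.

\proofparagraph{From Values to Norms}
Let $y(N_\ell)=o(\theta^\ell)$ in $L^p$. Choose $n_1,\dots,n_D$ such that the elements of $\calV(y)$ are determined by their values at these points. Then
\[
\norm{M_\ell}=O\Bigl(\max_{i,k}\abs[\big]{y_i\bigl(q^\ell n_k+(\varepsilon_1\ldots\varepsilon_\ell)_q\bigr)}\Bigr).
\]
Each argument is uniformly distributed on a fixed positive proportion of the integers of its length. By Lemma~\ref{lem:closure}, $\theta^{-\ell}\norm{M_\ell}\to0$ in $L^p$. If $p>0$, then $a_\ell(p)<\theta^\ell$ for some $\ell$, and we are done.

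\proofparagraph{Convergence in Measure}
Let $p=0$. If some $M_\ell$ vanishes with positive probability, then $\hat\rho_0=0$. Otherwise $\xi_\ell\coloneqq\log(\theta^{-\ell}\norm{M_\ell})$ takes finitely many real values, and $\mathbb P(\xi_\ell>-1)\le1/10$ for $\ell\ge\ell_0$. We have $\xi_{2\ell}\le\xi_\ell+\xi'_\ell$ with an independent copy $\xi'_\ell$ of $\xi_\ell$. For the negative and positive parts, this gives
\[
\xi_{2\ell}^-\ge\xi_\ell^-[\xi'_\ell\le0]+(\xi'_\ell)^-[\xi_\ell\le0],\qquad \xi_{2\ell}^+\le\xi_\ell^++(\xi'_\ell)^+.
\]
Set $e_\ell=\E\xi_\ell^-$ and $f_\ell=\E\bigl((\xi_\ell^+)^2\bigr)$. For $\ell\ge\ell_0$, the Cauchy--Schwarz inequality gives $(\E\xi_\ell^+)^2\le f_\ell/10$. Hence
\[
e_{2\ell}\ge1.8\,e_\ell,\qquad f_{2\ell}\le2f_\ell+2(\E\xi_\ell^+)^2\le2.2\,f_\ell.
\]
As $e_{\ell_0}>0$ and $1.8^2>2.2$, we have $\E\xi_\ell^+\le\sqrt{f_\ell}<e_\ell$ for $\ell=2^j\ell_0$ with large $j$. Thus $\E\xi_\ell<0$, which means $a_\ell(0)<\theta^\ell$.
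\end{proof}

The last two assertions of the lemma are trivially true for $y=0$.

\begin{remark}
Suppose that $A_0,\dots,A_{q-1}$ have no common non-trivial invariant subspace and that $v(n)\ne0$ for some $n\ge1$. The row vectors $w'$ with $w'v=0$ form a proper invariant subspace, so $w'\mapsto w'v$ is injective. For $\lambda\in\Lambda$, the vector $w\Pi_\lambda$ generates the whole space. Hence $\rho_p(x_\lambda)$ is the $p$-radius of the given matrices. For such representations, the joint spectral radius is therefore the exact threshold for continuous fluctuations.
\end{remark}

\subsection{Fluctuations}\label{app:fluct}
Let $Y$ be any sequence with $(S-\lambda)^mY=0$, where $\lambda\ne0$, and put $\kappa=\log_q\lambda$. On the space $\calW$ spanned by $Y,SY,S^2Y,\dots$, we can write $S=\lambda e^L$ with $L^m=0$. Hence
\begin{equation}\label{eq:powers}
\norm{S^j}=O\bigl((1+\abs j)^{m-1}\abs\lambda^j\bigr)\qquad\text{on }\calW\text{ for }j\in\Z.
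\end{equation}
The sequences $Y_i\coloneqq L^iY/i!$ with $0\le i<m$ span $\calW$.

We extend each $Z\in\calW$ to $\D\coloneqq\{N/q^j:N\ge1,\ j\ge0\}$ by
\[
Z(N/q^j)\coloneqq(S^{-j}Z)(N).
\]
This is well defined and linear in $Z$, and $(SZ)(s)=Z(qs)$ for $s\in\D$. For $u\in U$, define
\begin{equation}\label{eq:Phi}
\Phi_k(u)\coloneqq\frac{q^{-\kappa u}}{k!}\bigl(L^ke^{-uL}Y\bigr)(q^u)=q^{-\kappa u}\sum_{k\le i<m}\binom ik(-u)^{i-k}Y_i(q^u).
\end{equation}
Replacing $u$ by $u+1$ inserts the operator $\lambda^{-1}Se^{-L}$, which is the identity. So $\Phi_k$ is $1$-periodic. Binomial inversion gives
\begin{equation}\label{eq:Y}
Y_i(q^u)=q^{\kappa u}\sum_{i\le k<m}\binom kiu^{k-i}\Phi_k(u).
\end{equation}
For $Y=X_\lambda$ and $i=0$, this is \eqref{eq:identity}. The functions $\Phi_k$ in such an identity are unique, because for fixed $N$ they are determined by the polynomial $j\mapsto\lambda^{-j}Y(q^jN)$.

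Put $t_\ell\coloneqq N_\ell/q^\ell$. The coefficients in \eqref{eq:Phi} and \eqref{eq:Y} are smooth functions of $u$, and $t_\ell\to t$ uniformly. So for $p<\infty$, all $\Phi_k$ are $p$-continuous if and only if $Z(t_\ell)$ converges in $L^p$ for all $Z\in\calW$.

\section{Existence of Fluctuations: Proof of Theorem~\ref{thm:criterion}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use Appendix~\ref{app:fluct} with $Y=X_\lambda$ and $m=m_\lambda$, and write $y=\Delta Y=x_\lambda$.

\proofparagraph{One Digit}
As $\Delta S=(S_0+\dots+S_{q-1})\Delta$, we have $\Delta\calW\subseteq\calV(y)$. For $Z\in\calW$ and $0\le b\le q$, it follows that
\begin{equation}\label{eq:digit}
Z(qN+b)-Z(qN)=\sum_{0\le r<b}(S_r\Delta Z)(N)=O\bigl(\norm Z\,y^*(N)\bigr).
\end{equation}
We apply this to $S^{-\ell-1}Z$ and $N=N_\ell$. By \eqref{eq:powers},
\begin{equation}\label{eq:increment}
Z(t_\ell+bq^{-\ell-1})-Z(t_\ell)=O\bigl(\norm Z(\ell+1)^{m-1}\abs\lambda^{-\ell}y^*(N_\ell)\bigr).
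\end{equation}

\proofparagraph{Sufficiency}
Let $\lambda$ be $p$-tame. By Lemma~\ref{lem:growth}, the case $p=0$ of all our claims follows from the case of small $p>0$. So let $p>0$ and choose $\delta$ with $\rho_p(y)/\abs\lambda<\delta<1$. The right side of \eqref{eq:increment} has $L^p$-norm $O(\norm Z\delta^\ell)$, and $t_{\ell+1}=t_\ell+\varepsilon_{\ell+1}q^{-\ell-1}$. Hence $Z(t_\ell)$ converges in $L^p$ and almost everywhere to a function $\wt Z$ on $J$, with
\begin{equation}\label{eq:rate}
\norm{\wt Z(t)-Z(t_\ell)}_{L^p}=O(\norm Z\delta^\ell).
\end{equation}
This proves (1), and $p$-continuity for $p<\infty$.

Extend $\wt Z$ to $(0,\infty)$ by $\wt Z(q^jt)\coloneqq\wt{S^jZ}(t)$. The computation which gave periodicity shows that \eqref{eq:Phi} and \eqref{eq:Y} hold for $\wt\Phi_k$ and $\wt Y_i$ and real $u$. In particular $\wt Y=\wt X_\lambda$. Since $Y(N_\ell)=(S^\ell Y)(t_\ell)$, claim (2) follows from \eqref{eq:rate} with $Z=S^\ell Y$.

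\proofparagraph{Modulus of Continuity}
Let $p\ge1$ and $f_\ell(s)\coloneqq Z(\floor{q^\ell s}/q^\ell)$. By \eqref{eq:rate} for $Z$ and $SZ$, the norm of $\wt Z-f_\ell$ in $L^p([1,q^2))$ is $O(\delta^\ell)$. For small $h>0$, choose $\ell$ maximal with $q(q^h-1)\le q^{-\ell}$. For $t\in J$, the value $f_\ell(q^ht)$ is then $Z(t_\ell)$ or $Z(t_\ell+q^{-\ell})$. So \eqref{eq:increment} with $b=q$ yields
\[
\norm{\wt Z(q^ht)-\wt Z(t)}_{L^p}=O(\delta^\ell)=O\bigl(h^{\log_q(1/\delta)}\bigr).
\]
Now \eqref{eq:Phi} gives (3). For $p=\infty$, all estimates hold at every point, and $\wt Z=Z$ on $\D$. So $\wt\Phi_k$ is a continuous extension of $\Phi_k$.

\proofparagraph{Necessity}
Let all $\Phi_k$ be $p$-continuous and let $Z\in\calW$. We claim that
\[
Z(t_\ell+q^{-\ell})-Z(t_\ell)\to0\qquad\text{in }L^p.
\]
For $p=\infty$, this is uniform continuity of $Z$ on $\D\cap[1,q]$. For $p<\infty$, the functions $g_\ell(t)=Z(t_\ell)$, extended by zero outside $J$, converge in $L^p$. Translation is continuous in $L^p$, so $g_\ell(t+q^{-\ell})-g_\ell(t)\to0$. This differs from the expression in the claim only by the constant $Z(q)$ on an interval of length $q^{-\ell}$, and the claim follows.

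For $Z=L^jY$, the expression in the claim equals
\[
(\Delta S^{-\ell}L^jY)(N_\ell)=\lambda^{-\ell}\sum_{0\le i<m-j}\frac{(-\ell)^i}{i!}(\Delta L^{j+i}Y)(N_\ell).
\]
We show $\rho_p(\Delta L^jY)<\abs\lambda$ by downward induction on $j$, starting at $m-1$. By the induction hypothesis, the summands with $i\ge1$ tend to zero in $L^p$. Hence $(\Delta L^jY)(N_\ell)=o(\abs\lambda^\ell)$ in $L^p$. As $\Delta L^jY$ is regular, Lemma~\ref{lem:growth} gives the strict inequality. The case $j=0$ says that $\lambda$ is $p$-tame.
\end{proof}

\section{Error Terms: Proof of Theorem~\ref{thm:error}}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
\proofparagraph{Upper Bounds}
Let $Y=X_\lambda$ and $y=x_\lambda$. The estimate \eqref{eq:digit} also holds for $\lambda=0$. It gives $Z(N_{j+1})=(SZ)(N_j)+O(\norm Zy^*(N_j))$ for $Z\in\calW$. Iterating, we obtain
\[
Y(N_\ell)=O\Bigl(\norm{S^\ell Y}+\sum_{0\le j<\ell}\norm{S^{\ell-1-j}Y}\,y^*(N_j)\Bigr).
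\]
Here $\norm{S^iY}$ is bounded by \eqref{eq:powers} if $\lambda\ne0$, and vanishes for $i\ge m_\lambda$ if $\lambda=0$. For $p>0$ and $\theta>\max\{\abs\lambda,\rho_p(y)\}$, the right side is therefore $o(\theta^\ell)$ in $L^p$. Letting $p\to0$ gives the case $p=0$ by Lemma~\ref{lem:growth}.

Under the second hypothesis of (1), we have $y^*(N_j)=O(\theta^j(j+1)^b)$. For $\lambda\neq0$, this yields
\[
Y(N_\ell)=O\Bigl(\theta^\ell\ell^b\sum_{1\le i\le\ell}i^{m_\lambda-1}(\abs\lambda/\theta)^i\Bigr),
\]
and for $\lambda=0$ it yields $O(\theta^\ell\ell^b)$. This proves (1).

\proofparagraph{Isolating a Wild Component}
Let $X=T+E$ be a $p$-expansion. We may assume $\tau\coloneqq\tau_p>0$. Suppose that $\rho_p(E)<\tau$ in the case $p<\infty$, or that $E(N)=o(N^{\log_q\tau})$ in the case $p=\infty$. Choose a $p$-wild $\lambda$ with $\rho_p(x_\lambda)=\tau$, so that $\abs\lambda\le\tau$.

A term $N^\kappa(\log_qN)^k\Psi(\log_qN)$ is annihilated by $(S-q^\kappa)^{k+1}$. Changing $\kappa$ by $\chi_j$ only multiplies $\Psi$ by a continuous periodic function. So the terms of $T$ with $q^\kappa=\lambda$ add up to
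\[
T_\lambda(N)=N^{\log_q\lambda}\sum_k(\log_qN)^k\Psi_k(\log_qN)
\]
with $p$-continuous $\Psi_k$; for $\lambda=0$ we have $T_\lambda=0$. Both $X$ and $T$ lie in the kernel of a non-zero polynomial in $S$. On this kernel, the projection onto the generalised eigenspace for $\lambda$ is a polynomial $P(S)$. Hence
\[
F\coloneqq X_\lambda-T_\lambda=P(S)E.
\]
By Lemma~\ref{lem:closure}, every linear combination of $F,SF,S^2F,\dots$ satisfies the bound assumed for $E$.

\proofparagraph{The Case $\abs\lambda<\tau$}
Both $T_\lambda(N_\ell)$ and $F(N_\ell)$ are $o(\tau^\ell)$ in $L^p$. So the same is true for $X_\lambda$ and for $x_\lambda=\Delta X_\lambda$. This contradicts Lemma~\ref{lem:growth}.

\proofparagraph{The Case $\abs\lambda=\tau$}
By uniqueness, the fluctuations of $F$ are $\Phi_{\lambda k}-\Psi_k$, where missing functions are zero. If $p=\infty$, then for each $N$ the polynomial $j\mapsto\lambda^{-j}F(q^jN)$ tends to zero. So $F=0$ and $\Phi_{\lambda k}=\Psi_k$. If $p<\infty$, we apply \eqref{eq:Phi} to $F$ with $u=\log_qN_\ell$. The sequences on its right side have growth rate less than $\abs\lambda$, so $(\Phi_{\lambda k}-\Psi_k)(\log_qN_\ell)\to0$ in $L^p$. In both cases all $\Phi_{\lambda k}$ are $p$-continuous. By Theorem~\ref{thm:criterion}, $\lambda$ is $p$-tame, a contradiction.
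\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The left side equals $X(N_\ell)+x(N_\ell)$. Every $\lambda\in\Lambda$ with $\abs\lambda>\rho_p(x)$ is $p$-tame, and Theorem~\ref{thm:criterion}(2) applies to it. For the others, Theorem~\ref{thm:error}(1) gives $\rho_p(X_\lambda)\le\rho_p(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genuine}]
By Theorems~\ref{thm:criterion} and~\ref{thm:error}, such an expansion exists if and only if $\tau_\infty<\rho_\infty(X)$. As $\tau_\infty\le\rho_\infty(x)$, the condition is sufficient. For an $\infty$-tame $\lambda$, the polynomial $j\mapsto\lambda^{-j}X_\lambda(q^jN)$ is non-zero for some $N$. Therefore
\[
\rho_\infty(x_\lambda)<\abs\lambda\le\rho_\infty(X_\lambda)\le\rho_\infty(X).
\]
So $\tau_\infty<\rho_\infty(X)$ implies $\rho_\infty(x)=\max_\lambda\rho_\infty(x_\lambda)<\rho_\infty(X)$.
\end{proof}

\section{Smoothness: Proof of Theorem~\ref{thm:smooth}}

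\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Again let $Y=X_\lambda$, $y=x_\lambda$ and $m=m_\lambda$. All $\Phi_k$ and all $Z\in\calW$ extend continuously, and we omit the tildes.

\proofparagraph{H\"older Exponents}
If all $\Phi_k$ are H\"older continuous with exponent $\alpha\le1$, then taking differences in \eqref{eq:identity} gives
\[
y(n)=O\bigl(n^{\log_q\abs\lambda-\alpha}(\log n)^{m-1}\bigr).
\]
With Theorem~\ref{thm:criterion}(3), this proves (1) for $p=\infty$. It also proves one direction of (2). Conversely, if $m=1$ and $y(n)=O(n^{\log_q\abs\lambda-\alpha})$, then the right side of \eqref{eq:increment} is $O(\norm Zq^{-\alpha\ell})$. The proof of Theorem~\ref{thm:criterion}(3) then works with $\delta=q^{-\alpha}$.

\proofparagraph{Exponents in the Mean}
Let $1\le p<\infty$ and assume \eqref{eq:modulus}. We have to show that $\rho_p(y)\le\abs\lambda q^{-\alpha}$. Consider the continuous functions $F_N(s)=Y(N+s)$ on $[0,1]$. For $s=b/q^j<1$, the sequence $N\mapsto F_N(s)=(S^{-j}Y)(q^jN+b)$ lies in $\calV(Y)$. So every linear relation between the evaluations at the points $N$ on $\calV(Y)$ also holds between the $F_N$. Hence the $F_N$ span a finite-dimensional space. On this space,
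\[
\abs{F(1)-F(0)}^p=O\Bigl(\int_0^1\!\!\int_0^1\abs{F(s)-F(s')}^p\dd s\dd s'\Bigr),
\]
because the $p$th root of the integral is a seminorm which vanishes only for constants. We sum over $q^\ell\le N<q^{\ell+1}$ and rescale. With $Z=S^\ell Y$, this gives
\[
\norm{y(N_\ell)}_{L^p}^p=O\Bigl(q^\ell\iint_{\substack{t,t'\in J\\0\le t'-t\le q^{-\ell}}}\abs{Z(t')-Z(t)}^p\dd t\dd t'\Bigr).
\]
By \eqref{eq:Y} and \eqref{eq:modulus}, we have $\norm{Z(q^ht)-Z(t)}_{L^p}=O(\norm Zh^\alpha)$. Substituting $t'=q^ht$ shows that the right side is $O(\norm Z^pq^{-\alpha p\ell})$. Now \eqref{eq:powers} completes the proof of (1).

\proofparagraph{One-Sided Expansions}
We turn to (3). We use the following standard fact: if a finite linear combination of distinct terms $j^b\nu^j$ is $o(\eta^j)$ as $j\to\infty$, then it contains no term with $\abs\nu\ge\eta$. Call a term \emph{plain} if $b=0$ and $\nu$ is an integral power of $q$.

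Choose an integer $A\ge0$ such that for no integer $a>A$ is $\lambda q^{-a}$ an eigenvalue of $S$ on $\calV(Y)$. Fix $s_0=n/q^e\in\D$. For $j>e$,
\[
Y_i(s_0+q^{-j})=\bigl(S^{j-e-1}S_1S^{-j}Y_i\bigr)(n).
\]
For large $j$, this is a linear combination of terms $j^b\nu^j$ in which $\lambda\nu$ is a non-zero eigenvalue of $S$ on $\calV(Y)$. It tends to $Y_i(s_0)$. So its plain terms add up to $P_i(q^{-j})$, where $P_i$ is a polynomial of degree at most $A$ with $P_i(0)=Y_i(s_0)$.

\proofparagraph{A Differential Equation}
Let $\Phi_k$ be infinitely differentiable. By \eqref{eq:Phi}, so is
\[
G(s)\coloneqq s^\kappa\Phi_k(\log_qs)=\sum_{k\le i<m}\binom ik(-\log_qs)^{i-k}Y_i(s).
\]
Insert $s=s_0+q^{-j}$, and replace $G$ and the powers of the logarithm by their Taylor polynomials of degree $K$ at $s_0$. This causes an error $o(q^{-Kj})$. Multiplication by $q^{-j}$ does not change whether a term is plain. Comparing plain terms for every $K$, we find that $G$ has the same Taylor series at $s_0$ as
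\[
G_{s_0}(s)\coloneqq\sum_{k\le i<m}\binom ik(-\log_qs)^{i-k}P_i(s-s_0).
\]
The function $G_{s_0}$ lies in the span of the functions $s^a(\log s)^b$ with $0\le a\le A$ and $0\le b<m$. This span is the kernel of the operator $\prod_{a=0}^A(s\frac{\mathrm d}{\mathrm ds}-a)^m$, which does not depend on $s_0$. So the image of $G$ under this operator vanishes on $\D$, hence everywhere. Thus $G$ lies in the same span, and by analyticity $G=G_{s_0}$ for all $s_0\in\D$.

The relation $G(qs)=\lambda G(s)$ now forces $G(s)=cs^a$, where $c=0$ or $\lambda=q^a$. The functions $s^a(\log s)^b$ are linearly independent, so $P_i=0$ for $i>k$. Hence $Y_i(s_0)=0$ for all $i>k$ and all $s_0\in\D$. As $Y_{m-1}\neq0$, we get $k=m-1$ and $Y_{m-1}=G$, with $c\ne0$. Finally, $(S-\lambda)^{m-1}Y$ is a non-zero multiple of $Y_{m-1}$.

Conversely, if $Y_{m-1}(N)=cN^a$ with $c\ne0$, then $\lambda=q^a$, and \eqref{eq:Phi} gives $\Phi_{m-1}=c$.
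\end{proof}

\section{Fourier Coefficients: Proof of Theorem~\ref{thm:fourier}}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
\proofparagraph{Mellin Transform}
For large $\Re s$, we have
\[
\frac{x(0)+\calX(s)}s=\int_1^\infty\Bigl(\sum_{0\le n\le T}x(n)\Bigr)T^{-s-1}\dd T.
\]
Insert Corollary~\ref{cor:real} with $p=1$. For every $\theta>\rho_1(x)$, the absolute value of its error term has mean $O(\theta^\ell)$ on $[q^\ell,q^{\ell+1})$. So the contribution of the error term is analytic for $\Re s>\log_q\rho_1(x)$.

Each main term contributes an integral
\[
I_k(s)=\int_1^\infty T^{\kappa-s-1}(\log_qT)^k\,\Phi(\log_qT)\dd T
\]
with $\kappa=\log_q\lambda$ and an integrable $1$-periodic function $\Phi=\wt\Phi_{\lambda k}$. For this $\Phi$, periodicity and differentiation give
\[
I_0(s)=\frac{\log q}{1-q^{\kappa-s}}\int_0^1q^{(\kappa-s)u}\Phi(u)\dd u,\qquad I_k(s)=\frac{(-1)^k}{(\log q)^k}I_0^{(k)}(s).
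\]
The function $I_0$ is meromorphic in $\C$. It has at most simple poles, located at $\kappa+\chi_j$, with residues $\varphi_{\lambda kj}$. So the principal part of $I_k$ at this point is
\[
\frac{k!\,\varphi_{\lambda kj}}{(\log q)^k(s-\kappa-\chi_j)^{k+1}}.
\]
Different eigenvalues give different poles, and \eqref{eq:residue} follows.

\proofparagraph{Convergence}
We use \eqref{eq:modulus} and the classical tests in~\cite[Chapter~II]{Zygmund}. For $p=1$, Fubini's theorem shows that $\int_{-1}^1\abs{\Phi(u+h)-\Phi(u)}\abs h^{-1}\dd h$ is finite for almost all $u$. By Dini's test, the Fourier series converges to $\Phi(u)$ at these points. For $p=\infty$, the Dini--Lipschitz test gives uniform convergence.

If $\rho_2(x_\lambda)<\abs\lambda/\sqrt q$, then \eqref{eq:modulus} holds for $p=2$ and some $\alpha>1/2$. We follow Bernstein's argument. Parseval's identity with $h=2^{-i}/3$ gives $\sum_{2^i\le\abs j<2^{i+1}}\abs{\varphi_{\lambda kj}}^2=O(4^{-\alpha i})$. By the Cauchy--Schwarz inequality, the sum of the absolute values over the same range is $O(2^{(1/2-\alpha)i})$, which is summable in $i$.
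\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Theorem~\ref{thm:criterion} and part (3) in Theorem~\ref{thm:smooth}. Part (4) follows from Theorem~\ref{thm:fourier}, applied to $x$ and to the regular sequence $x_\lambda$, which is its own only component.

For (2), note that $E_p$ is the sum of the $X_\lambda$ with $p$-wild $\lambda$. These satisfy $\abs\lambda\le\rho_p(x_\lambda)\le\tau_p$. So Theorem~\ref{thm:error} gives $\rho_p(E_p)=\tau_p$ and both optimality statements.

For the remaining bounds we use a standard fact; see~\cite[Chapters~1 and~2]{Jungers}. Let a finite set of operators on a space of dimension $D$ have joint spectral radius $\rho$. If $\rho>0$, then products of length $\ell$ have norm $O(\ell^{D-1}\rho^\ell)$. If $\rho=0$, then all products of length $D$ vanish. We apply this to the operators $S_r$ on $\calV(x_\lambda)$ for $\infty$-wild $\lambda$.

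If $\tau_\infty>0$, then \eqref{eq:product} gives $x_\lambda(n)=O(n^{\log_q\tau_\infty}(\log n)^{d-1})$. The bound for $E_\infty$ follows from Theorem~\ref{thm:error}(1), as $m_\lambda\le d$. If $\tau_\infty=0$, then only $\lambda=0$ can be $\infty$-wild, and in that case $x_0(n)=0$ for large $n$. Since $X_0$ vanishes at the multiples of $q^{m_0}$, it vanishes for all large $N$.
\end{proof}

\end{document}
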